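# Modular transformations of Appell functions with poles on an arbitrary toric arrangement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Semikhatov, Taormina and Tipunin expressed the modular transform of the level-ℓ Appell function through the function itself, theta functions and a Mordell integral. We prove such a law, in closed form, for every positive definite integral lattice and every trigonometric rational summand, allowing linearly dependent denominators and poles of any order. We also construct modular completions in this generality. As an application, we extend the theorem of Zwegers and Dabholkar–Murthy–Zagier on meromorphic Jacobi forms to any number of elliptic variables, with an explicit bound on the depth.

## 1. Introduction

Let $L$ be an integral lattice of full rank in an $n$-dimensional Euclidean space $V$, with dual $L^*$. Extend the inner product bilinearly to $V_{\mathbb C}$. Write $z^2=(z,z)$, $e(u)=e^{2\pi iu}$ and $e_\mu(z)=e((\mu,z))$. Let $\mathcal R$ be the ring of functions
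$$R=\frac{\text{a finite linear combination of the }e_\beta,\ \beta\in L^*}{\prod_{i}(1-c_ie_{\alpha_i})},\qquad \alpha_i\in L^*\setminus\{0\},\quad c_i\in\mathbb C^\times .$$
The finitely many $\alpha_i$ may be repeated or linearly dependent. For $\tau$ in the upper half-plane $\mathbb H$, the *Appell function* of $R$ is
$$A_\tau[R](z)=\sum_{\lambda\in L}e\big(\tfrac12\tau\lambda^2+(\lambda,z)\big)\,R(z+\lambda\tau).\tag{1}$$
The function $\mathcal K_\ell(\tau,z,u)$ of [STT] is the case $L=\mathbb Z$, $(z,z')=\ell zz'$, $R=(1-e(z+u))^{-1}$.

### Previous results

Theorem 1.1 of [STT] gives the holomorphic transformation law of $\mathcal K_\ell$. Zwegers [Z1, Z2] constructed modular completions for one denominator, and Kac and Wakimoto [KW] treated pairwise orthogonal denominators. A non-orthogonal example of rank two was completed in [ABMP].

The most general results I know are those of Chattopadhyaya and Manschot [CM1, CM2], which build on [ABMP, N]. For any lattice and **linearly independent simple** denominators, they give the completion and express it by iterated Eichler integrals.

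For meromorphic Jacobi forms of positive index in **one** elliptic variable, mock modularity of the Fourier coefficients is due to Zwegers [Z1] and Dabholkar–Murthy–Zagier [DMZ]. Olivetto [O] treated poles of any order. A particular family of higher-depth examples, coming from elliptic genera, appears in [GMN].

### New results

1. Theorem 1 gives an explicit basis, consisting of Appell functions, of the meromorphic theta functions with poles on a given arrangement. It also gives the dual basis.
2. Theorem 2 is a closed, finite transformation law for every $R\in\mathcal R$. The $S$-transformation in [STT, Theorem 1.1] is the case of rank one with one simple pole. The ring $\mathcal R$ cannot be enlarged within the rational functions of the $e_\beta$ without making poles accumulate (Proposition 8).
3. Theorem 3 gives completions for poles of any order, as manifestly modular series. By Theorem 1, this also covers dependent denominators.
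4. Theorem 4 proves that the canonical Fourier coefficients of meromorphic Jacobi forms of any rank, with poles on torsion hyperplanes, are mock modular forms of explicitly bounded depth.

An individual $R$ can be reduced to independent simple denominators by partial fractions and differentiation. Theorem 2 needs no such reduction: its coefficients are integrals of the polar parts of $R$ times a Gaussian.

Several ideas are borrowed. Polar parts and their periodizations follow Brion and Vergne [BV]. The contours generalize those of [DMZ] and are modelled on Paradan's decomposition [P]. The series in Theorem 3 generalizes the rank-one series of Eguchi and Sugawara [ES].

## 2. Statements

Put $y=\operatorname{Im}\tau$, $x(z)=\operatorname{Im}z/y$ and $\Lambda=L\tau+L$. For $\omega=\lambda\tau+m$ with $\lambda,m\in V$, set
$$T_\omega f(z)=e\big(\tfrac12\tau\lambda^2+(\lambda,z)\big)f(z+\omega).$$
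Restricted to $\omega\in\Lambda$, this is a group action.

Write $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ and $j=c\tau+d$. Let $\Gamma=SL_2(\mathbb Z)$ if $L$ is even. If $L$ is odd, let $\Gamma$ be the theta group ($ac$ and $bd$ even). We use the classical fact that for $\gamma\in\Gamma$ and $\omega\in L\gamma\tau+L$,
$$f\mapsto e(-cz^2/2j)f(z/j)\quad\text{intertwines }T_\omega\text{ (at }\gamma\tau)\text{ with }T_{j\omega}\text{ (at }\tau).\tag{2}$$

### Layers and polar parts

A *rational hyperplane* is a set $\{(\alpha,z)=\text{const}\}$ with *normal* $\alpha\in L^*$ primitive and any complex constant. An *arrangement* $\mathcal H$ is a finite union of $\Lambda$-orbits of rational hyperplanes. Let $\mathcal J_\tau(\mathcal H)$ be the space of meromorphic functions on $V_{\mathbb C}$ that are holomorphic off $\mathcal H$ and fixed by all $T_\omega$, $\omega\in\Lambda$. Every series (1) lies in such a space.

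A *layer* is a nonempty intersection of hyperplanes of $\mathcal H$, including $V_{\mathbb C}$ itself. There are finitely many $\Lambda$-orbits of layers. We always write a layer as
$$Y=p+X_{\mathbb C},\qquad W=X^\perp,\quad p\in W_{\mathbb C},\quad r=\dim W,\quad L_X=L\cap X.$$
Primed letters refer to a layer $Y'$. Subscripts on vectors denote orthogonal projections, and $L_X^*$ is the dual of $L_X$ in $X$.

A *monomial* on $W$ is a function
$$g(w)=\prod_{i=1}^r(\alpha_i,w)^{-k_i},\qquad k_i\ge1,\tag{3}$$
where the $\alpha_i\in L^*$ are primitive and form a basis of $W$. Its *order* is $k=\sum k_i$. Let $G(W)$ be the span of all monomials, with $G(0)=\mathbb C$. The order of an element of $G(W)$ is the largest order of its homogeneous components. Let $G_Y$ be the span of those monomials whose $\alpha_i$ are normals of hyperplanes of $\mathcal H$ containing $Y$.

Call a germ *degenerate* if it is a finite sum of terms $h/\prod(\alpha,w)$, where $h$ is holomorphic and, in each term, the vectors $\alpha\in W$ do not span $W$. Let $f$ have its poles on $\mathcal H$. By Lemma 5 below, near a generic point of $Y$ there is a unique decomposition
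$$f(z+w)=(P_Yf)(z)(w)+\text{degenerate},\qquad z\in Y,\ w\in W_{\mathbb C},\tag{4}$$
where the *polar part* $P_Yf$ is holomorphic in $z$ with values in $G_Y$. For $Y=V_{\mathbb C}$ we have $P_Yf=f$.

### The expansion theorem

Fix $s\in V$. A *pair* $(Y,\mu)$ consists of a layer $Y$ and a vector $\mu\in V$ with
$$\mu_X\in L_X^*,\qquad s-\mu\in x(Y).$$
The lattice $\Lambda$ acts on pairs by $(Y,\mu)\mapsto(Y-\omega,\mu+\lambda)$, with finitely many orbits. Let $\Pi$ be a set of representatives.

Call $s$ *generic* if $s-\mu\notin x(H)$ for every pair and every $H\in\mathcal H$ whose normal is not in $W$. Since $s-\mu=s_X-\mu_X+x(p)$, this excludes only countably many real hyperplanes. Assume $s$ is generic. The contour
$$C_{Y,\mu}=\{z\in Y:\ x(z)=s-\mu\}$$
is then a translate of $X$ that meets only hyperplanes containing $Y$. For $L$-periodic $f$ with poles on $\mathcal H$, put
$$c_{Y,\mu}(f)=\frac1{\operatorname{vol}(X/L_X)}\int_{C_{Y,\mu}/L_X}P_Y(e_{-\mu}f)\ \in G_Y .$$

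For a monomial $g\in G_Y$ as in (3), put $w_i=(\alpha_i,z-p)$. Let $B$ be the set of $\beta\in L^*$ such that $\mu-\beta=\sum t_i(\beta)\alpha_i$ with all $0<t_i(\beta)<1$. Define
$$F_k(w,t)=\frac{(-\partial_w)^{k-1}}{(k-1)!}\,\frac{2\pi i\,e(-tw)}{1-e(-w)},\qquad
E_{Y,\mu}(g)=\frac{e_\mu}{|B|}\sum_{\beta\in B}\prod_{i=1}^rF_{k_i}\big(w_i,t_i(\beta)\big).$$
Since $e_\mu\prod e(-t_i(\beta)w_i)$ is a constant multiple of $e_\beta$, we have $E_{Y,\mu}(g)\in\mathcal R$. The *basic Appell functions* are
$$\mathcal A_{Y,\mu}(g)=A_\tau[E_{Y,\mu}(g)].$$
For $Y=V_{\mathbb C}$ they are the theta functions $A_\tau[e_\mu]$.

**Theorem 1.** *Each $\mathcal A_{Y,\mu}$ extends linearly to $G_Y$. The map $(c_{Y,\mu}):\mathcal J_\tau(\mathcal H)\to\bigoplus_{\Pi}G_Y$ is an isomorphism, and every $\varphi\in\mathcal J_\tau(\mathcal H)$ satisfies*
$$\varphi=\sum_{(Y,\mu)\in\Pi}\mathcal A_{Y,\mu}\big(c_{Y,\mu}(\varphi)\big).$$

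### The transformation law

**Theorem 2.** *Let $R\in\mathcal R$ and $\gamma\in\Gamma$ with $c\neq0$. Let $\mathcal H$ be generated by the polar hyperplanes of $R(z/j)$, and let $s$ be generic. Fix representatives of $L/cL$ and put*
$$R^\gamma(z)=\sum_{\rho\in L/cL}e\Big(\frac{a\rho^2}{2c}-\frac{(cz-\rho)^2}{2cj}\Big)\,R\Big(\frac zj+\rho\,\gamma\tau\Big).$$
*Then*
$$\boxed{\,A_{\gamma\tau}[R]\Big(\frac zj\Big)=e\Big(\frac{cz^2}{2j}\Big)\sum_{(Y,\mu)\in\Pi}\mathcal A_{Y,\mu}(\Phi_{Y,\mu})(z).\,}$$
*The coefficients are independent of $z$. They are the Mordell integrals*
$$\Phi_{Y,\mu}=\frac1{\operatorname{vol}(X/L_X)}\sum_{m\in L/L_X}\int_{C_{Y,\mu}}P_Y\big(e_{-\mu}\,R^\gamma(\cdot+m)\big).\tag{5}$$
*These integrals converge absolutely, and only finitely many are nonzero.*

Thus a layer of codimension $r$ contributes Appell functions with $r$ independent denominator directions, multiplied by $(n-r)$-dimensional integrals.

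The remaining transformations are immediate from (1). In particular, if $v\in L^*$ satisfies $(v,\lambda)\equiv\lambda^2 \pmod 2$ on $L$, then $A_{\tau+1}[R](z)=A_\tau[R(\cdot-v/2)](z+v/2)$.

### Completions

Let $\operatorname{Im}\sigma<0$, $t=i(\sigma-\tau)$ and $K(w)=e^{-\pi w^2/t}$. The usual nonholomorphic completions correspond to $\sigma=\bar\tau$, that is, $t=2y$.

For a function $f$ on $W_{\mathbb C}$ and $\nu\in L_X^*$, put
$$f^p(w)=e\big(-(x(p),w-\tfrac p2)\big)f(w-p),\qquad \theta_\nu(z)=\sum_{\lambda\in\nu+L_X}e\big(\tfrac12\tau\lambda^2+(\lambda,z)\big).$$
The $\theta_\nu$, $\nu\in L_X^*/L_X$, transform under $\Gamma$ with weight $\frac12\dim X$ and the classical Weil multiplier $\rho_X$. With $\Lambda_X=L_X\tau+L_X$, define
$$\widehat A_{f,\nu,p}(\tau,\sigma,z)=\sum_{\omega\in\Lambda/\Lambda_X}T_\omega\big[\theta_\nu(z_X)\,(fK)^p(z_W)\big].\tag{6}$$

**Theorem 3.** *Let $g$ be a monomial of order $k$ on $W$, and let $Y=p+X_{\mathbb C}$.*

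*(a) For $\gamma\in\Gamma$,*
$$\widehat A_{g,\nu,p/j}(\gamma\tau,\gamma\sigma,z/j)=j^{\,k+\frac12\dim X}\,e(cz^2/2j)\sum_{\nu'}\rho_X(\gamma)_{\nu\nu'}\widehat A_{g,\nu',p}(\tau,\sigma,z).$$

*(b) Suppose $(\beta,x(p))\notin\mathbb Q$ for all nonzero $\beta\in L^*\cap W$. Then $s=0$ is generic for the arrangement generated by the poles of $g(z_W-p)$, and*
$$\lim_{t\to+\infty}\widehat A_{g,\nu,p}=e\big(\tfrac12\tau\nu^2+\tfrac12(x(p),p)\big)\,\mathcal A_{Y,\,\nu-x(p)}(g).$$

*(c) The derivative $\partial_\sigma\widehat A_{g,\nu,p}$ is a finite sum of terms $t^{\kappa-2}\vartheta(-\sigma)\widehat A_{g',\nu',p'}$ with $Y'\supseteq Y$ and $k'+r'\le k+r-2$. Here $g'$ is a monomial in some of the $\alpha_i$. Either $\kappa=0$ and $\vartheta$ is constant, or $\kappa\in\{\frac12,\frac32\}$ and $\vartheta$ is a unary theta series of weight $\kappa$, as in (10).*

### Meromorphic Jacobi forms

We use the Zagier–Zwegers notion of depth (see [BN, §1]), without growth conditions at the cusps.

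A *completion of depth $\le d$* is a holomorphic function $\hat h(\tau,\sigma)$ on $\mathbb H\times(-\mathbb H)$ with two properties:

- It transforms like a modular form in $\tau$, with a multiplier, under the diagonal action of a congruence subgroup.
- $\partial_\sigma\hat h$ is a finite sum of terms $t^{\kappa-2}\vartheta(-\sigma)\hat h'$, where $\vartheta$ is a holomorphic modular form of weight $\kappa$ and $\hat h'$ is a completion of depth $\le d-1$. For $d=0$ the sum is empty.

The limit $\lim_{t\to+\infty}\hat h(\tau,\tau-it)$, when it exists locally uniformly, is a (mixed) *mock modular form of depth $\le d$*.

For $L$-periodic $f$, $\beta\in L^*$ and $v\in V$, let $h_\beta(f;v)$ be $e(-\tau\beta^2/2)$ times the mean of $e_{-\beta}f$ over $\{x(z)=v-\beta\}/L$. This is locally constant in $v$ as long as the contour avoids the poles. The *canonical coefficient* $h_\beta(f)$ is the average of $\lim_{\epsilon\downarrow0}h_\beta(f;\epsilon\eta)$ over unit vectors $\eta$. For $n=1$ this is the definition in [DMZ].

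**Theorem 4.** *Let $\varphi\ne0$ be meromorphic on $\mathbb H\times V_{\mathbb C}$ and fixed by all $T_\omega$, $\omega\in\Lambda$. Suppose that, for some integer $k_0$,*
$$\varphi(\gamma\tau,z/j)=j^{k_0}e(cz^2/2j)\,\varphi(\tau,z)\qquad(\gamma\in\Gamma).$$
*Suppose that its poles lie on the sets $(\alpha,z)\in\frac1N(\mathbb Z\tau+\mathbb Z)$, for some $N$ and finitely many primitive $\alpha\in L^*$. Let $D$ be the maximum of $\operatorname{order}(P_Y\varphi)+\operatorname{codim}Y$ over all $\tau$ and all layers with $P_Y\varphi\neq0$.*

*Then each $h_\beta(\varphi)$ is a mock modular form of weight $k_0-n/2$ and depth at most $\lfloor D/2\rfloor$. The completions can be chosen so that $\sum_{\beta\in L^*/L}\hat h_\beta\theta_\beta$ transforms under $\Gamma$ like $\varphi$. All forms $\vartheta$ that occur are constants or linear combinations of unary theta series.*

For simple poles with normal crossings, the depth is at most $n$. For $n=1$ and poles of order at most two, the depth is at most one, as in [DMZ].

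## 3. Polar parts

**Lemma 5.** *The decomposition (4) exists and is unique for every germ at a point of $Y$ whose polar hyperplanes belong to $\mathcal H$ and contain $Y$.*

*Proof.* Write the germ as a holomorphic function divided by a product of linear forms in $w$. Suppose the distinct forms satisfy a relation $l_0=\sum c_il_i$. Multiply repeatedly by $1=\sum c_il_i/l_0$ until each term has lost one of the $l_i$. By induction, we reach terms whose distinct denominators are independent.

If these do not span $W$, the term is degenerate. Otherwise use them as coordinates $w_i$, with exponents $k_i$. Taylor expansion of the numerator modulo $(w_1^{k_1},\dots,w_r^{k_r})$ then gives (4).

For uniqueness, fix $z$ and take homogeneous components in $w$. We must show that $g\in G(W)$ vanishes if it is a sum of degenerate terms with polynomial numerators. Each such term is killed by a power of a directional derivative. Hence a nonzero constant-coefficient operator kills $g$. But $g(\cdot+i\eta)\in L^2(W)$ for generic $\eta\in W$, so Fourier transformation gives $g=0$. ∎

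The construction has three consequences.

**(P1)** $P_Y$ commutes with translations and with multiplication by holomorphic functions of $z_X$. Multiplying $f$ by any holomorphic function does not raise the order of $P_Yf$, and preserves the condition $P_Yf=0$.

**(P2)** $P_Yf=0$ unless $Y$ is an intersection of polar hyperplanes of $f$.

**(P3)** For a fixed denominator, $P_Y$ is a constant-coefficient differential operator on the numerator, followed by restriction to $Y$. So it may be applied termwise to series whose numerators converge locally uniformly.

**Lemma 6.** *If $P_{Y'}f=0$ for all layers $Y'\subsetneq Y$, then $P_Yf$ is holomorphic on all of $Y$.*

*Proof.* Holomorphic functions extend across analytic sets of codimension two. So it suffices to work near a generic point of a layer $Y'$ of codimension one in $Y$. There $f$ is a sum of terms whose denominators span proper subspaces of $W'$, and $\dim W'=r+1$.

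If such a subspace equals $W$, the polar part of the term along $Y$ is holomorphic by Lemma 5. Otherwise the subspace does not contain $W$, and the polar part is zero by (P2). ∎

## 4. Proof of Theorem 1

We first describe the set $B$. Because $L_X$ is primitive in $L$, the set $\{\beta\in L^*:\beta_X=\mu_X\}$ is a nonempty coset of $L^*\cap W$.

For $\beta$ in this coset, no coordinate of $\mu-\beta=\sum t_i\alpha_i$ is an integer. Indeed, if $t_1\in\mathbb Z$, then $(\{w_2=\dots=w_r=0\},\mu)$ is a pair. It violates genericity for $H=\{w_1=0\}$. Hence $B$ is a full set of representatives of the coset modulo $\bigoplus\mathbb Z\alpha_i$.

**Lemma 7.** *Let $E=E_{Y,\mu}(g)$. Then $c_{Y,\mu}(E)=g$. Moreover $c_{Y',\mu'}(E)=0$ unless $\mu'=\mu$ and $Y'\in Y+L$.*

*Proof.* Let $0<t<1$. The poles of $F_k(w,t)$ are at the integers $m$, with principal parts $e(-tm)(w-m)^{-k}$. The function and each of its derivatives are bounded on $|\operatorname{Im}w|\ge\epsilon$.

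By (P2) we may assume $Y'=\{w_i=m_i,\ i\in I\}$, with $m_i\in\mathbb Z$ and $I\subseteq\{1,\dots,r\}$. Then $x(Y')\supseteq x(Y)$, so $\delta=\mu-\mu'$ lies in $X'$. By (P1),
$$P_{Y'}(e_{-\mu'}E)=e_\delta\,P_{Y'}(e_{-\mu}E).$$

Suppose first that $I$ is a proper subset. Genericity for $(Y',\mu')$ gives $(\alpha_i,\delta)\ne0$ for $i\notin I$; in particular $\delta\neq0$. The factor $P_{Y'}(e_{-\mu}E)$ is a constant-coefficient combination of products of derivatives of the $F_{k_i}(w_i,t_i)$, $i\notin I$. It is therefore holomorphic and uniformly bounded on the contours $x(z)=s-\mu+u\delta$ in $Y'$, for $u\ge1$.

The value $u=1$ gives $C_{Y',\mu'}$. By Cauchy's theorem the mean does not depend on $u$. Since $|e_\delta|=\text{const}\cdot e^{-2\pi yu\delta^2}\to0$, the mean is zero.

Now suppose $I=\{1,\dots,r\}$. Then $Y'=Y+m'$, where $m'\in W$ and $(\alpha_i,m')=m_i$. We get
$$P_{Y'}(e_{-\mu}E)=g\cdot\frac1{|B|}\sum_{\beta\in B}e((\beta-\mu,m')).$$
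This is constant on $Y'$, so the mean vanishes unless $\delta=0$. The character sum vanishes unless $m'$ pairs integrally with $L^*\cap W$, that is, unless $m'$ lies in the projection of $L$ to $W$. For $m'=0$ the value is $g$. ∎

For $L$-periodic $f$ and $\omega\in\Lambda$, the definitions give
$$c_{Y-\omega,\mu+\lambda}(T_\omega f)=e\big(\tfrac12\tau\lambda^2+(\mu,\omega)\big)\,c_{Y,\mu}(f).\tag{7}$$
Apply (7) and Lemma 7 termwise to $\mathcal A_{Y,\mu}(g)=\sum_\lambda T_{\lambda\tau}E$. Its coefficient is $g$ at $(Y,\mu)$, and zero at every pair outside the orbit of $(Y,\mu)$.

It remains to show that a nonzero $\varphi\in\mathcal J_\tau(\mathcal H)$ has a nonzero coefficient. Choose $Y$ of minimal dimension with $P_Y\varphi\ne0$; it exists because $P_{V_{\mathbb C}}\varphi=\varphi$. All pairs $(Y,\mu)$ have the same $\mu_W$, while $\mu_X$ runs through $L_X^*$.

By (P1) and Lemma 6, $P_Y(e_{-\mu_W}\varphi)$ is nonzero, entire and $L_X$-periodic on $Y$. The $c_{Y,\mu}(\varphi)$ are its Fourier coefficients, so one of them is nonzero. By (7), some coefficient indexed by $\Pi$ is nonzero.

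So the coefficient map is injective. In particular, the $\mathcal A_{Y,\mu}(g)$ satisfy every linear relation that the monomials $g$ satisfy. The two sides of the asserted expansion have the same coefficients, and Theorem 1 follows. ∎

## 5. Proof of Theorem 2

By (2), the function $\varphi(z)=e(-cz^2/2j)A_{\gamma\tau}[R](z/j)$ lies in $\mathcal J_\tau(\mathcal H)$. Using $\gamma\tau=a/c-1/(cj)$ to complete the square gives
$$\varphi(z)=\sum_{\lambda\in L}e\Big(\frac{a\lambda^2}{2c}-\frac{(cz-\lambda)^2}{2cj}\Big)R\Big(\frac zj+\lambda\,\gamma\tau\Big).$$
Put $\lambda=\rho-cm$. The integer $acm^2$ is even, $c\,\gamma\tau=a-1/j$, and $R$ is $L$-periodic. Hence
$$\varphi(z)=\sum_{m\in L}R^\gamma(z+m).$$

Since $\operatorname{Im}(-c/j)=c^2y/|j|^2>0$, the Gaussians in $R^\gamma$ decay in the real directions. On a tube around $C_{Y,\mu}$, the other factors grow at most exponentially once the denominators vanishing on $Y$ are cleared. By (P3) we may unfold the sum over $L_X$, which gives $c_{Y,\mu}(\varphi)=\Phi_{Y,\mu}$.

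The poles of $R^\gamma$ form finitely many families $(\alpha,z)\in\text{const}+j\mathbb Z$. As $j\notin\mathbb R$, only finitely many of these hyperplanes $H$ satisfy $s-\mu\in x(H)$. So only finitely many layers $Y+m$ are intersections of them, and (5) is a finite sum by (P2). Theorem 1 now gives the result. ∎

### Recovering the theorem of [STT]

Take the data defining $\mathcal K_\ell$, with $\gamma=S$ and $s=-x(u)-\epsilon$, where $0<\epsilon<1/\ell$. Then $\Pi$ consists of $(\{-u\},-\epsilon)$ and the pairs $(\mathbb C,a/\ell)$, $0\le a<\ell$. For the first pair, $B=\{-1/\ell\}$, so $E_{Y,\mu}(1/w)$ is a multiple of $R$. Theorem 2 reads
$$e\Big(\!-\frac{\ell z^2}{2\tau}\Big)\mathcal K_\ell\Big(\!-\frac1\tau,\frac z\tau,\frac u\tau\Big)=\tau\, e\Big(\!-\frac{\ell u^2}{2\tau}\Big)\mathcal K_\ell(\tau,z,u)+\sum_{a=0}^{\ell-1}I_a\,e(az)\,\vartheta(\ell\tau,\ell z+a\tau),$$
where $\vartheta(\tau,z)=\sum_m e(\tau m^2/2+mz)$ and
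$$I_a=\int_{\mathbb R-u-i0}\frac{e(-\ell z^2/2\tau-az)}{1-e((z+u)/\tau)}\,dz.$$

Put $\tau_1=\ell\tau$ and $u_1=\ell u-a\tau$. For imaginary $\tau$, substitute $\ell(z+u)=-x\sqrt{-i\tau_1}$ and move the contour across $x=0$. In terms of the function $\Phi$ of [STT], this gives
$$I_a=-\frac{\sqrt{-i\tau_1}}{\ell}\,e\Big(\frac{a^2\tau}{2\ell}-\frac{u_1^2}{2\tau_1}\Big)\Big(\Phi\big(-\tfrac1{\tau_1},\tfrac{u_1}{\tau_1}\big)+i\sqrt{-i\tau_1}\Big).$$
Their identity $\Phi(-1/\tau,u/\tau)=-i\sqrt{-i\tau}\,\big(e(u^2/2\tau)\Phi(\tau,u)+1\big)$ turns this into
$$I_a=\tau\, e(a^2\tau/2\ell)\,\Phi(\ell\tau,\ell u-a\tau).$$
This is exactly the $S$-transformation in [STT, Theorem 1.1].

### The ring $\mathcal R$ is maximal

**Proposition 8.** *Let $f$ be an irreducible Laurent polynomial in the $e_\beta$, with zero set $Z\subset V_{\mathbb C}$. If the distinct translates $Z+\lambda\tau$, $\lambda\in L$, form a locally finite family, then $f$ is a unit times $1-c\,e_\alpha$.*

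*Proof.* Let $W$ be spanned by the differences of the exponents of $f$, and let $X=W^\perp$. If $Z+\lambda\tau=Z$, then $f(\cdot+\lambda\tau)$ is a constant multiple of $f$. This forces $\lambda\in X$.

Write $z\in Z$ as $z_0+\lambda\tau+m$, with $\lambda,m\in L$ and $z_0$ in a fixed compact set. Then $Z-\lambda\tau$ meets that compact set, so $\lambda$ lies in one of finitely many classes modulo $L_X$. Hence $x(Z)_W$ is bounded.

Thus $Z$ defines a compact algebraic hypersurface in $(\mathbb C^\times)^{\dim W}$. A compact affine variety is finite, so $\dim W=1$. An irreducible Laurent polynomial in one variable is linear up to a unit. ∎

## 6. Proof of Theorem 3

In this section $f$ is a monomial or a polynomial. Write $p=x_0\tau+\xi$ with $x_0,\xi\in W$.

**Convergence.** Put $\|f\|(z)=|f(z)|e^{-\pi y\,x(z)^2}$. The operations $T_\omega$ and $f\mapsto f^p$ act on $\|f\|$ by translation. In particular $\|\theta_\nu\|$ is bounded. If $1/t=t'+it''$, then for real vectors $u,v$,
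$$\|K\|(u+iv)=\exp\Big(-\pi\big[t'u^2-2t''(u,v)+(y^{-1}-t')v^2\big]\Big).$$
The form in brackets is positive definite: $t'>0$, and its determinant is $(\operatorname{Re}t-y)/(y|t|^2)>0$. Also $\Lambda/\Lambda_X$ embeds as a lattice in $W_{\mathbb C}$, and each $(\alpha_i,\Lambda)$ is discrete. So (6) converges normally after denominators are cleared locally.

**Change of $p$.** For $\omega=\lambda\tau+m\in\Lambda$, direct calculation gives
$$T_{\omega_X}\theta_\nu=e((\nu,m))\,\theta_{\nu+\lambda_X},\qquad
T_{\omega_W}f^p=e\Big(\tfrac{(\lambda,\xi)-(x_0,m)-(\lambda_W,m_W)}2\Big)f^{\,p-\omega_W}.\tag{8}$$
So $\widehat A_{f,\nu,p}$ is a constant multiple of $\widehat A_{f,\,\nu+\lambda_X,\,p-\omega_W}$.

### Proof of (a)

Under $(\tau,\sigma,w,p)\mapsto(\gamma\tau,\gamma\sigma,w/j,p/j)$, the vector $x(p)$ becomes $jx(p)-cp$. The function $K(w)=e\big(w^2/2(\sigma-\tau)\big)$ is multiplied by $e(cw^2/2j)$. Hence $(gK)^p(w)$ is multiplied by
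$$j^k\,e\Big(\frac c{2j}\big[(w-p)^2+2(p,w)-p^2\big]\Big)=j^k\,e(cw^2/2j).$$
Combine this with the transformation of $\theta_\nu$ and with (2). ∎

### Fourier coefficients

Let $M$ be the projection of $L$ to $W$. We claim that
$$h_\beta(\widehat A_{f,\nu,p};v)=\frac1{\operatorname{vol}(W/M)}\sum_\delta e\big((\delta+\tfrac{x_0}2,\xi)-\tfrac12\tau\delta^2\big)\int_{x(w)=\delta+v_W}fK\,e_\delta\,dw.\tag{9}$$
Here $\delta=\lambda_W-x_0-\beta_W$, where $\lambda$ runs over the vectors of $L$ with $\lambda_X=\beta_X-\nu$. So $\delta$ runs over a coset of $L\cap W$, or over the empty set.

To prove (9), rewrite (6) as
$$\sum_{\lambda\in L}\ \sum_{m\in L/L_X}T_{\lambda\tau+m}\big[e(\tfrac12\tau\nu^2)\,e_\nu\,(fK)^p\big]$$
and unfold the sum over $m$. The integral over $X/L_X$ imposes $\nu+\lambda_X=\beta_X$. After the substitution $w=z_W+\lambda_W\tau-p$, the remaining exponent is
$$(\delta,w)+(\delta+\tfrac{x_0}2,p)-\tfrac12\tau(\delta+x_0)^2=(\delta,w)+(\delta+\tfrac{x_0}2,\xi)-\tfrac12\tau\delta^2 .$$
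This proves (9).

**Lemma 9.** *If $W\ne0$ and $g\in G(W)$, then $h_\beta(\widehat A_{g,\nu,p})\to0$ as $t\to+\infty$.*

*Proof.* We may take $g$ to be a monomial. Use (9) with $v=\epsilon\eta$ small and generic. Each integral depends only on the chamber $\mathcal C$ of the walls $\alpha_i^\perp\subset W$ that contains $\delta+v_W$. Moreover $\delta\in\overline{\mathcal C}$.

For $\delta\ne0$, fix $\eta_{\mathcal C}\in\mathcal C$ and move the contour to $\operatorname{Im}w=t\delta+\eta_{\mathcal C}$. There $g$ is bounded uniformly in $t$ and $\delta$, and
$$|Ke_\delta|=\exp\big(-\pi(\operatorname{Re}w)^2/t-\pi t\delta^2+\pi\eta_{\mathcal C}^2/t\big).$$
These terms therefore total $O\big(t^{r/2}\sum_{\delta\ne0}e^{-\pi(t-y)\delta^2}\big)$, which tends to zero.

For $\delta=0$, rescaling turns the integral into $t^{(r-k)/2}J(\eta_W)$, where
$$J(\eta)=\int_{W+i\eta}g(w)\,e^{-\pi w^2}dw.$$
If $k>r$, this tends to zero.

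If $k=r$, then $g$ is locally integrable on $W_{\mathbb C}$. Since $J$ is constant on rays, its spherical average is proportional to
$$\int_WJ(\eta)\,e^{-4\pi\eta^2}d\eta=\int_{W_{\mathbb C}}g(w)\,e^{\pi\bar w^2}e^{-2\pi|w|^2}.$$
The last integral converges absolutely. Under $w\mapsto e^{i\phi}w$, the function $g(w)e^{\pi\bar w^2}$ contains only strictly negative powers of $e^{i\phi}$. Averaging over $\phi$ shows that the integral is zero. ∎

### Proof of (b)

Let $s=0$. For any pair $(Y',\mu')$, the vector $-\mu'$ equals $x(p)_{W'}$ plus a rational vector. Suppose $-\mu'\in x(H)$ for a hyperplane with normal $\alpha\in W\setminus W'$. Then $(\alpha_{X'},x(p))\in\mathbb Q$. But $\alpha_{X'}$ is a nonzero rational vector in $W$, contrary to the hypothesis. So $s=0$ is generic.

Now expand $\widehat A_{g,\nu,p}$ by Theorem 1. By (P2) we need only the representatives with $Y'=\{w_i=0,\ i\in I\}$. Only the terms $\omega\in\Lambda_{X'}/\Lambda_X$ of (6) contribute to $P_{Y'}$.

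Put $U=X'\cap W$. Taylor expansion in the $W'$ direction shows that the polar part of $gK$ along $U_{\mathbb C}$ has the form $\sum_lg_l'\,g_l''\,K|_U$, with $g'_l\in G(W')[1/t]$ and $g_l''\in G(U)$. Since $\mu'_{W'}=-x(p)_{W'}$, the factor $e_{-\mu'}$ cancels the linear exponential of $(gK)^p$ in the $W'$ direction. Therefore, with $\beta=\mu'_{X'}$,
$$c_{Y',\mu'}(\widehat A_{g,\nu,p})=e\big(\tfrac12\tau\beta^2+\tfrac12(x(p),p_{W'})\big)\sum_lg_l'\;h_\beta\big(\widehat A^{X'}_{g_l'',\nu,p_U}\big).$$
The superscript means that the series (6) is formed in the space $X'$ with the lattice $L_{X'}$.

If $U\neq0$, this tends to zero by Lemma 9. If $U=0$, only $\beta\equiv\nu$ contributes. The sum is then the polar part of $gK$, which tends to $g$. ∎

### Proof of (c)

We have $\partial_\sigma K=\pi i\,t^{-2}w^2K$. Let $\alpha_i^\vee$ be the basis of $W$ dual to the $\alpha_i$, and here write $w_i=(\alpha_i,w)$. Use the identity
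$$w^2g=\sum_i(\alpha_i^\vee,w)\,w_i\,g,$$
which resembles the partial fraction used in [CM2]. Let $W_i$ be the span of the $\alpha_l$ with $l\neq i$.

If $k_i=1$, then $w_ig$ is a monomial of order $k-1$ on $W_i$. The vector $\alpha_i^\vee$ spans the line $U=W\cap W_i^\perp$.

If $k_i\ge2$, expand $(\alpha_i^\vee,w)$ in the $w_l$. Each $w_iw_lg$ is a monomial of order $k-2$ on $W$ or on $W_l$.

The monomials on $W$ give the terms with $\kappa=0$. Every other term is a multiple of $u^\varepsilon g'$ with $\varepsilon\in\{0,1\}$. Here $g'$ is a monomial of order $k-2+\varepsilon$ on a hyperplane $W'\subset W$, and $u$ is an orthonormal coordinate on $U=W\cap X'$.

For such a term, sum (6) first over $\Lambda_{X'}/\Lambda_X$. This produces the entire theta function $\widehat A^{X'}_{u^\varepsilon,\nu,p_U}$ on $X'_{\mathbb C}$, which is a combination of the $\theta_{\nu'}$. We have
$$\int u^\varepsilon e^{-\pi u^2/t}e(\delta u)\,du=t^{1/2}(it\delta)^\varepsilon e^{-\pi t\delta^2}.$$
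So by (9), the coefficient of $\theta_{\nu'}$ is $t^{1/2+\varepsilon}\vartheta(-\sigma)$, where
$$\vartheta(\tau')=\text{const}\cdot\sum_{\delta}\delta^\varepsilon\, e(\delta\,\xi_U)\,e(\tfrac12\tau'\delta^2)\tag{10}$$
and $\delta$ runs over a coset of $L\cap U$. This gives a term with $\kappa=\frac12+\varepsilon$ and $k'+r'=k+r-3+\varepsilon$. ∎

If $x_0$ and $\xi$ are fixed and rational, then (10) does not depend on $\tau$. It is a classical modular form of weight $\frac12+\varepsilon$, and it decays exponentially at $i\infty$ when $\varepsilon=1$.

## 7. Proof of Theorem 4

Let $\mathcal H$ consist of all the hyperplanes $(\alpha,z)\in\frac1N(\mathbb Z\tau+\mathbb Z)$ in the statement. Its layers have $p=x_0\tau+\xi$, where $x_0$ and $\xi$ are rational and independent of $\tau$. Let $\mathcal J^D_\tau\subset\mathcal J_\tau(\mathcal H)$ be the subspace on which every $P_Y$ is zero or has order at most $D-r$. It contains $\varphi(\tau,\cdot)$.

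**Step 1: a basis.** Let $\iota=(Y,g,\nu)$ run over the following finite set:

- $Y$ runs over representatives of the $\Lambda$-orbits of layers;
- $g$ runs over the members of a monomial basis of $G_Y$ with $D_\iota:=k+r\le D$;
- $\nu$ runs over $L_X^*/L_X$.

The functions $\widehat A_\iota=\widehat A_{g,\nu,p}$ lie in $\mathcal J_\tau^D$. We claim that they form a basis for every $\sigma$.

By (P2) and (P3), we have $P_Y(\widehat A_\iota/K^p)=\theta_\nu\, g$. Likewise $\widehat A_\iota$ has zero polar part along every layer of dimension at most $\dim Y$ outside the orbit of $Y$. Looking at a layer of smallest dimension in a linear relation therefore proves independence.

For spanning, take a nonzero $\psi\in\mathcal J_\tau^D$ and a representative $Y$ of minimal dimension with $P_Y\psi\ne0$. By (P1) and Lemma 6, $P_Y(\psi/K^p)$ is entire, fixed by $T_\omega$ for $\omega\in\Lambda_X$, and of order at most $D-r$. So it equals $\sum_\nu\theta_\nu g_\nu$ with $g_\nu\in G_Y$.

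Subtracting $\sum_\nu\widehat A_{g_\nu,\nu,p}$ removes the polar parts along the orbit of $Y$. It changes none along other layers of dimension at most $\dim Y$. After finitely many such steps we reach zero.

We can therefore write
$$\varphi(\tau,z)=\sum_\iota\hat h_\iota(\tau,\sigma)\,\widehat A_\iota(\tau,\sigma,z).\tag{11}$$
Evaluating at finitely many points $z$ and using Cramer's rule shows that the $\hat h_\iota$ are holomorphic. The terms with $Y=V_{\mathbb C}$ are $\sum_\beta\hat h_\beta\theta_\beta$.

**Step 2: modularity.** The family of arrangements $\mathcal H$ is $\Gamma$-stable. By Theorem 3(a) and (8), $\Gamma$ preserves both the span of the $\theta_\beta$ and the span of the other $\widehat A_\iota$. By uniqueness in (11), $\sum\hat h_\beta\theta_\beta$ transforms like $\varphi$.

For $\gamma$ in a sufficiently small principal congruence subgroup, every $\rho_X(\gamma)$ is scalar. Also $j\,p(\gamma\tau)-p(\tau)=\lambda\tau+m$, with $\lambda,m\in L\cap W$ so divisible that the phase in (8) equals $1$. So each $\hat h_\iota$ is modular on this subgroup, of weight $k_0-k-\frac12\dim X$.

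**Step 3: depth.** By Theorem 3(c) and (8),
$$\partial_\sigma\widehat A_\iota=\sum_{\iota':\,D_{\iota'}\le D_\iota-2}t^{\kappa_{\iota\iota'}-2}\,\vartheta_{\iota\iota'}(-\sigma)\,\widehat A_{\iota'} .$$
The left side of (11) does not depend on $\sigma$. Differentiating (11) and comparing coefficients gives
$$\partial_\sigma\hat h_{\iota'}=-\sum_{\iota:\,D_\iota\ge D_{\iota'}+2}t^{\kappa_{\iota\iota'}-2}\,\vartheta_{\iota\iota'}(-\sigma)\,\hat h_\iota .\tag{12}$$
By descending induction on $D_\iota$, each $\hat h_\iota$ is a completion of depth at most $\lfloor(D-D_\iota)/2\rfloor$. For $Y=V_{\mathbb C}$ we have $D_\iota=0$.

**Step 4: the holomorphic part.** On the ray $\sigma=\tau-it$, the coefficients in (12) are $O(t^{-2})$, $O(t^{-3/2})$ or exponentially small. These bounds are locally uniform in $\tau$ and integrable at $t=\infty$. By the same induction, every $\hat h_\iota$ has a locally uniform limit as $t\to+\infty$.

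Finally, apply the functional $h_\beta$ to (11):
$$h_\beta(\varphi)=\hat h_\beta(\tau,\sigma)+\sum_{\iota:\,W\neq0}\hat h_\iota(\tau,\sigma)\,h_\beta(\widehat A_\iota).$$
By Lemma 9 the last sum tends to zero. Hence $h_\beta(\varphi)=\lim_{t\to+\infty}\hat h_\beta(\tau,\tau-it)$. ∎

## References

- [ABMP] S. Alexandrov, S. Banerjee, J. Manschot, B. Pioline, *Indefinite theta series and generalized error functions*, arXiv:1606.05495.
- [BN] K. Bringmann, C. Nazaroglu, *Depth two mock modularity by Eisenstein series coupling*, arXiv:2607.00643.
- [BV] M. Brion, M. Vergne, *Arrangement of hyperplanes I, II*, Ann. Sci. École Norm. Sup. 32 (1999); Duke Math. J. 103 (2000).
- [CM1] A. Chattopadhyaya, J. Manschot, *Appell functions for general lattices*, arXiv:2510.10204.
- [CM2] A. Chattopadhyaya, J. Manschot, *Iterated integrals for generalized Appell functions*, arXiv:2609.26438.
- [DMZ] A. Dabholkar, S. Murthy, D. Zagier, *Quantum black holes, wall crossing, and mock modular forms*, arXiv:1208.4074.
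- [ES] T. Eguchi, Y. Sugawara, *Compact formulas for the completed mock modular forms*, JHEP (2014).
- [GMN] R. K. Gupta, S. Murthy, C. Nazaroglu, *Squashed toric manifolds and higher depth mock modular forms*, arXiv:1808.00012.
- [KW] V. G. Kac, M. Wakimoto, *Representations of affine superalgebras and mock theta functions III*, arXiv:1505.01047.
- [N] C. Nazaroglu, *r-tuple error functions and indefinite theta series of higher depth*, Commun. Number Theory Phys. 12 (2018).
- [O] R. Olivetto, *On the Fourier coefficients of meromorphic Jacobi forms*, arXiv:1210.7926.
- [P] P.-É. Paradan, *Wall-crossing formulas in Hamiltonian geometry*, in Geometric Aspects of Analysis and Mechanics, Birkhäuser, 2011.
- [STT] A. M. Semikhatov, A. Taormina, I. Yu. Tipunin, *Higher-level Appell functions, modular transformations, and characters*, arXiv:math/0311314.
- [Z1] S. Zwegers, *Mock theta functions*, thesis, Utrecht, 2002, arXiv:0807.4834.
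- [Z2] S. Zwegers, *Multivariable Appell functions and nonholomorphic Jacobi forms*, Res. Math. Sci. 6 (2019).
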